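\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Act}{\mathcal S}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title[Ground states for NLS with an arbitrary point defect]{Ground states for NLS with an arbitrary point defect: existence, uniqueness and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimizers of the energy at fixed mass for the focusing nonlinear Schr\"odinger equation on the line, for every selfadjoint point interaction, every power $1<p\le 5$ and every mass. We give necessary and sufficient conditions for existence, and show that all ground states lie, up to symmetries, on one explicit curve. For $p<5$ each of them is orbitally stable. For $p\le3$ the ground state is always unique up to symmetries. For $3<p<5$ uniqueness can fail, but only at finitely many masses. Among the interactions that have a ground state at every mass, we identify exactly those for which it fails at some subcritical power. The repulsive delta prime interaction is one of them.
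\end{abstract}

\maketitle

\section{Introduction}

A wave travelling along a line, in a focusing medium with one impurity, is commonly modelled by
\begin{equation}\label{nls}
i\partial_t v+Hv=v|v|^{p-1},\qquad p>1 .
\end{equation}
Here $H$ is a \emph{point interaction}, that is, a member of the four-parameter family of selfadjoint extensions of $-d^2/dx^2$ on $C_0^\infty(\R\setminus\{0\})$. Let $Q$ be the quadratic form of $H$ and $\HH$ its form domain. A \emph{ground state} of mass $\mu>0$ is a minimizer for
\begin{equation}\label{min}
I(\mu)=\inf_{u\in\HH,\ \|u\|_2^2=\mu}\E(u),\qquad \E(u)=\frac12Q(u)-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\end{equation}
We denote the set of ground states by $\M(\mu)$. For $p>5$ one has $I(\mu)=-\infty$, so the relevant range is $1<p\le5$.

Adami, Noja and Visciglia \cite[Theorem 2.1]{ANV} proved, under sign and boundedness assumptions, that a minimizing sequence for \eqref{min} with a nonzero weak limit converges strongly. Whether the weak limit is nonzero has to be decided model by model. They did so for $p<5$ and three defects, namely the attractive $\delta$, the attractive $\delta'$ and the dipole, and they computed the ground states.

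Further models have been solved since. Boni and Carlone \cite{BC} treated a halfline with a Robin condition. In the repulsive case they found a mass threshold for existence, attained only if $p>3$. Adami, Boni, Nakamura and Ruighi \cite{ABNR} treated a dipole combined with an attractive $\delta$ (the F\"ul\"op--Tsutsui interaction), including $p=5$. Adami, Boni and Gallone \cite{ABG} showed that the repulsive $\delta'$ has ground states at every mass for $p<5$, and derived their shape from the minimizers of the action. Minimizers of the action for particular defects are also studied in \cite{FOO,FJ,AN2,ANR}. For general vertex conditions on graphs, Cacciapuoti, Finco and Noja \cite{CFN} proved existence at small mass when the bottom of the linear spectrum is a simple isolated eigenvalue. A generic point interaction has form domain $H^1(\R^-)\oplus H^1(\R^+)$ and couples the two halflines. To our knowledge, the $\delta'$ interactions are the only ones of this kind for which \eqref{min} had been studied at all masses.

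Here we solve \eqref{min} for all point interactions. We first remove the additional assumptions from the abstract theorem of \cite{ANV}, which takes only a few lines. The main work is to decide exactly when minimizers exist and to find them. Existence is governed by the sign of one explicit number $\lambda$. For $p<5$ there are ground states at all masses if $\lambda\ge0$, and above a threshold if $\lambda<0$. (The repulsive $\delta$ and the Dirichlet condition are exceptions and have none.) It is natural to expect the ground state to be unique up to the symmetries of the defect. We prove this for all defects when $p\le3$, and for an explicit class of defects when $p<5$. We also prove that it is false for every defect with $\lambda\ge0$ outside this class, when $p$ is close to $5$. The critical case $p=5$ is settled completely.

Several tools are borrowed. Stationary states are described by pieces of solitons as in \cite{AN2,ANV}. We pass from action to energy by the duality of Dovetta, Serra and Tilli \cite{DST2}, whose short proof we repeat in our setting. The idea of obtaining non-uniqueness at powers just below the critical one appears, for other domains, in \cite{DST1,DSTe}. Stability follows from a local version of the argument of Cazenave and Lions \cite{CL}. What is new is a single explicit parametrization of the action minimizers of all point interactions, and the study of the mass along it.

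Section \ref{sec:res} contains the statements, and Sections \ref{sec:abs}--\ref{sec:crit} the proofs. Appendix I reduces point interactions to normal form. Appendix II constructs the curve of stationary states and studies its mass. It does not depend on Sections \ref{sec:abs}--\ref{sec:crit}.

\section{An Abstract Result and the Classification of Ground States}\label{sec:res}

Let $\HH$ be a Hilbert space continuously embedded in $L^2(\R)\cap L^{p+1}(\R)$, and $Q$ a real quadratic form on $\HH$. Following \cite{ANV}, we assume that
\begin{equation}\label{gn}
\|u\|_{p+1}\le C\|u\|_2^\theta\|u\|_\HH^{1-\theta}\quad\text{for some }\theta\in(0,1),
\end{equation}
and that, whenever $u_n\rightharpoonup u$ in $\HH$,
\begin{gather}
u_n\to u\ \text{a.e. along a subsequence},\qquad Q(u_n)=Q(u)+Q(u_n-u)+o(1),\label{split}\\
\|u_n-u\|_2\to0\ \text{ and }\ Q(u_n)\to Q(u)\quad\Longrightarrow\quad u_n\to u\text{ in }\HH.\label{strong}
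\end{gather}

\begin{thm}\label{thm:abs}
Assume \eqref{gn}--\eqref{strong} and $I(\mu)>-\infty$. If $u_n$ is a minimizing sequence for $I(\mu)$ and $u_n\rightharpoonup u\ne0$, then $u_n\to u$ in $\HH$ and $u\in\M(\mu)$.
\end{thm}

Unlike \cite[Theorem 2.1]{ANV}, this requires no sign condition on $Q$ or on $I$, and no information about smaller masses. A similar alternative on metric graphs is proved in \cite{AST}.

\subsection*{Point interactions}
We write a function on the line as a pair $u=(u_1,u_2)$ of functions on $\R^+$, with $u_1(x)=u(x)$ and $u_2(x)=u(-x)$. We set $z_j=u_j(0)$ and $\|u'\|_2^2=\|u_1'\|_2^2+\|u_2'\|_2^2$. After exchanging the halflines and multiplying each by a constant phase, every point interaction other than the Dirichlet condition $z_1=z_2=0$ takes one of two forms (see Appendix I).

\smallskip
\noindent\emph{Type I}, with $0\le\tau\le1$ and $\nu\in\R$:
\[
\HH=\{u\in H^1(\R^+)^2:\ z_2=\tau z_1\},\qquad Q(u)=\|u'\|_2^2-\nu|z_1|^2 .
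\]
\emph{Type II}, with $a\ge b$ and $c\ge0$:
\[
\HH=H^1(\R^+)^2,\qquad Q(u)=\|u'\|_2^2-a|z_1|^2-b|z_2|^2-2c\operatorname{Re}(z_1\bar z_2).
\]
We give $\HH$ the $H^1$ norm. Since the traces $z_j$ are weakly continuous, \eqref{gn}--\eqref{strong} hold.

Three cases are immediate. For the free laplacian ($\tau=1$, $\nu=0$) the ground states are the solitons \cite{C,CL}. We denote its level by $I_\R$. Moving compactly supported functions away from the origin gives $I\le I_\R$ for every $H$. Hence a ground state for the repulsive $\delta$ ($\tau=1$, $\nu<0$) or for the Dirichlet condition would be a soliton vanishing at the origin, and there is none. \emph{These three cases are excluded from now on.}

For type II put $\alpha=(a+b)/2$ and $\beta=(a-b)/2\ge0$. Define
\[
\lambda=\frac{\nu}{1+\tau^2}\ \ \text{(type I)},\qquad \lambda=\alpha+\sqrt{\beta^2+c^2}\ \ \text{(type II)} .
\]
This is the maximum of the boundary term $\|u'\|_2^2-Q(u)$ under the condition $|z_1|^2+|z_2|^2=1$. We also define three numbers $k_0\le k_*\le k_\sharp$ by $k_0=\max\{\lambda,0\}$ and
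\[
k_*=\begin{cases}\lambda&\text{if }\lambda\ge0,\\ |\nu|/(1-\tau^2)&\text{if }\lambda<0,\text{ type I},\\ \sqrt{\alpha^2-c^2}-\beta&\text{if }\lambda<0,\text{ type II},\end{cases}
\]
\[
k_\sharp=\begin{cases}+\infty&\text{for type I with }\tau=1,\\ \sqrt{\lambda^2+4c\lambda/(p-1)}&\text{for type II with }a=b,\ \lambda\ge0,\\ k_*&\text{otherwise.}\end{cases}
\]

\subsection*{The curve of stationary states}
Set $\sigma=(p-1)/2$ and $q=1/\sigma$. The soliton of frequency $k^2$ is
\[
\varphi_k(x)=\big((\sigma+1)k^2\big)^{q/2}\cosh^{-q}(\sigma kx).
\]
For $|t|<1$ let $\varphi_{k,t}$ be the restriction to $\R^+$ of $\varphi_k(\cdot+x_0)$, where $\tanh(\sigma kx_0)=t$, and let $\varphi_{k,1}=0$. Except when $\tau=1$, define for $s>k_*$
\begin{equation}\label{curve}
\begin{aligned}
&r=\tau,&&s_1=\nu-\tau^2s&&\text{(type I)},\\
&r=\frac c{s-b},&&s_1=a+cr&&\text{(type II)},
\end{aligned}
\qquad\quad K(s)=\sqrt{\frac{s^2-r^{p-1}s_1^2}{1-r^{p-1}}}.
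\end{equation}
By Lemma \ref{lem:curve}, $K$ is an increasing bijection from $(k_*,\infty)$ onto $(k_\sharp,\infty)$. For $k>k_*$ we put
\begin{equation}\label{Phi}
\Phi_k=(\varphi_{k,t_1},\varphi_{k,t_2}),\qquad
(t_1,t_2)=\begin{cases}(\lambda/k,\lambda/k)&\text{if }k_*<k\le k_\sharp,\\ (s_1/k,\,s/k)&\text{if }k=K(s)>k_\sharp .\end{cases}
\end{equation}
Let $\OO_k$ consist of the functions $e^{i\gamma}\Phi_k$, $\gamma\in\R$, together with their mirror images if $H$ is of type II with $a=b$. Finally, set
\[
m(k)=\begin{cases}\|\varphi_k\|_{L^2(\R)}^2&\text{if }k_0<k\le k_*,\\ \|\Phi_k\|_2^2&\text{if }k>k_*,\end{cases}
\qquad f_\mu(k)=\int_{k_0}^k m(\kappa)\,\kappa\,d\kappa-\frac{\mu k^2}2 .
\]
The function $m$ is given explicitly in \eqref{mass}. We denote by $\KK(\mu)$ the set of global minimum points of $f_\mu$ on $[k_0,\infty)$.

The next result reduces \eqref{min} to the minimization of $f_\mu$. It involves the action $\Act_k(u)=\E(u)+\frac{k^2}2\|u\|_2^2$ and its Nehari manifold
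\[
\NN_k=\{u\in\HH\setminus\{0\}:\ Q(u)+k^2\|u\|_2^2=\|u\|_{p+1}^{p+1}\}.
\]

\begin{thm}\label{thm:id}
Let $p>1$.
\begin{itemize}
\item[a)] For $k>k_0$, the action $\Act_k$ has a minimizer on $\NN_k$ if and only if $k>k_*$. In that case the set of minimizers is $\OO_k$.
\item[b)] For every $\mu>0$,
\[
I(\mu)=\inf_{k\ge k_0}f_\mu(k),\qquad \M(\mu)=\bigcup_{k\in\KK(\mu),\ k>k_*}\OO_k .
\]
\end{itemize}
\end{thm}

By a solution of \eqref{nls} we mean one in $C([0,T);\HH)$ that conserves mass and energy; for the Cauchy problem see \cite{AN1} and \cite[Chapter 3]{C}. A ground state $\Phi$ is \emph{orbitally stable} if, for every $\varepsilon>0$, all solutions starting close enough to $\Phi$ in $\HH$ stay within distance $\varepsilon$ of the circle $\{e^{i\gamma}\Phi\}$.

\begin{thm}[Existence and stability]\label{thm:ex}
Let $1<p<5$.
\begin{itemize}
\item[a)] If $\lambda\ge0$, ground states exist for every $\mu>\mu_*:=0$. If $\lambda<0$, there is a largest mass $\mu_*>0$ such that $\KK(\mu_*)$ meets $[0,k_*]$, and:
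\begin{itemize}
\item for $p\le3$, $\mu_*=\|\varphi_{k_*}\|_{L^2(\R)}^2$, and ground states exist if and only if $\mu>\mu_*$;
\item for $p>3$, $\mu_*<\|\varphi_{k_*}\|_{L^2(\R)}^2$, and ground states exist if and only if $\mu\ge\mu_*$.
\end{itemize}
\item[b)] All minimizing sequences for $I(\mu)$ are precompact in $\HH$ if and only if $\mu>\mu_*$.
\item[c)] Every ground state is orbitally stable, including those of mass $\mu_*$.
\end{itemize}
\end{thm}

We call $\mu$ \emph{exceptional} if $\M(\mu)$ contains $\OO_k$ for two different values of $k$. The corresponding ground states have different frequencies, so no symmetry relates them.

\begin{thm}[Uniqueness]\label{thm:un}
Let $1<p<5$.
\begin{itemize}
\item[a)] There is no exceptional mass in any of the following cases: $p\le3$; $H$ is of type I; $H$ is of type II with $c=0$; $H$ is of type II with $a\ge0$.
\item[b)] There is an absolute constant $N$ such that $\sum_{\mu>0}(\#\KK(\mu)-1)\le N$ for all $H$ and $p$. In particular there are at most $N$ exceptional masses.
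\item[c)] If $H$ is of type II with $a<0\le\lambda$, there is $p_0<5$ such that an exceptional mass exists for every $p\in(p_0,5)$.
\end{itemize}
Thus, if $\lambda\ge0$, uniqueness up to symmetries holds for all masses and all $p\in(1,5)$ if and only if $H$ is of type I, or of type II with $a\ge0$.
\end{thm}

\begin{thm}[The critical power]\label{thm:crit}
Let $p=5$. Set $\mu_c=\sqrt3\,(\pi/4+\arctan\tau^2)$ for type I and $\mu_c=\sqrt3\,\pi/4$ for type II.
\begin{itemize}
\item[a)] If $\mu>\mu_c$, then $I(\mu)=-\infty$.
\item[b)] If $\mu<\mu_c$, ground states exist if and only if $\lambda>0$, and then they form a single set $\OO_k$.
\item[c)] If $\mu=\mu_c$, ground states exist exactly in the following cases:
\begin{itemize}
\item[(i)] type II with $a<0<\lambda$, where they form a single set $\OO_k$;
\item[(ii)] type II with $a=b=0<c$, where $\M(\mu_c)=\bigcup_{k\ge\sqrt2c}\OO_k$;
\item[(iii)] type I with $\nu=0$, or type II with $a=c=0$, where $\M(\mu_c)=\bigcup_{k>0}\OO_k$.
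\end{itemize}
\end{itemize}
The ground states in b) and c)(i) are orbitally stable.
\end{thm}

\begin{remark}
The models solved earlier are type I with $\nu\ge0$ \cite{ANV,ABNR}, type I with $\tau=0$ (in effect the halfline of \cite{BC}), and the two rays $a=b=c$ \cite{AN2,ANV} and $a=b=-c$ \cite{ABG} of type II. The last ray is the repulsive $\delta'$. It has $a<0=\lambda$, so Theorem \ref{thm:un}\,c) applies to it.
\end{remark}

\begin{remark}
For type II with $a<0<c$ and $3<p<5$, the ground states are determined by Theorem \ref{thm:id}\,b). However, we do not compute the exact number of exceptional masses, nor the smallest power at which one appears.
\end{remark}

\section{Proof of Theorem \ref{thm:abs}}\label{sec:abs}

We apply the rescaling used in \cite{ANV} to individual functions. Let $0<\|v\|_2^2\le\mu$ and $h=\sqrt\mu/\|v\|_2\ge1$. Then
\[
I(\mu)\le\E(hv)=h^2\E(v)-\frac{h^{p+1}-h^2}{p+1}\|v\|_{p+1}^{p+1}.
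\]
Hence, for all $v$ with $\|v\|_2^2\le\mu$,
\begin{equation}\label{scal}
\E(v)\ge\frac{\|v\|_2^2}{\mu}I(\mu),\quad\text{with strict inequality if }0<\|v\|_2^2<\mu .
\end{equation}
Put $v_n=u_n-u$. Then $\|v_n\|_2^2\to\mu-\|u\|_2^2<\mu$. By \eqref{split} and the Brezis--Lieb lemma \cite{BL}, $\E(v_n)\to I(\mu)-\E(u)$. Applying \eqref{scal} to $v_n$ and passing to the limit gives $\E(u)\le\|u\|_2^2I(\mu)/\mu$. Since $u\ne0$, \eqref{scal} forces $\|u\|_2^2=\mu$ and $\E(u)=I(\mu)$.

Thus $u_n\to u$ in $L^2$, and in $L^{p+1}$ by \eqref{gn}. It follows that $Q(u_n)\to Q(u)$, and \eqref{strong} concludes the proof. \qed

\section{Proof of Theorem \ref{thm:id}}

Fix $k>k_0$ and write $Q_k(u)=Q(u)+k^2\|u\|_2^2$. Since $\|u'\|_2^2+k^2\|u\|_2^2\ge k(|z_1|^2+|z_2|^2)$, we have
\[
Q_k(u)\ge(1-k_0/k)\big(\|u'\|_2^2+k^2\|u\|_2^2\big).
\]
Set
\[
J=\inf_{u\ne0}\frac{Q_k(u)}{\|u\|_{p+1}^2}>0,\qquad d(k)=\inf_{\NN_k}\Act_k=\frac{p-1}{2(p+1)}J^{\frac{p+1}{p-1}} .
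\]
The minimizers for $d(k)$ are the minimizers for $J$ that lie on $\NN_k$, and they are critical points of $\Act_k$. Let $J_\R$ and $d_\R(k)$ be the same quantities for the free laplacian. It is classical that they are attained at $\varphi_k$ \cite{C}. As for the energy, $d(k)\le d_\R(k)$.

We shall use the following fact twice. If $v_n\rightharpoonup0$ in $\HH$, its traces tend to zero. Subtracting $v_{n,j}(0)e^{-x}$ from each component, we obtain
\begin{equation}\label{glue}
\tilde v_n\in H^1(\R)\quad\text{with}\quad\|\tilde v_n-v_n\|_{H^1(\R^+)^2}\to0 .
\end{equation}

\medskip\noindent\emph{First step: if $d(k)<d_\R(k)$, then $d(k)$ is attained.}

Take $u_n\rightharpoonup u$ with $\|u_n\|_{p+1}=1$ and $Q_k(u_n)\to J$, and let $\theta=\|u\|_{p+1}^{p+1}\in[0,1]$. By \eqref{split}, the Brezis--Lieb lemma and \eqref{glue} applied to $u_n-u$,
\[
J\ge Q_k(u)+J_\R(1-\theta)^{\frac2{p+1}}\ge J\theta+J_\R(1-\theta).
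\]
As $J<J_\R$, we get $\theta=1$ and $Q_k(u)=J$.

\medskip\noindent\emph{Second step: nonnegative critical points.}

The nonnegative $H^1$ solutions of $-u''+k^2u=u^p$ on $\R^+$ are the functions $\varphi_{k,t}$, $t\in(-1,1]$; see \cite[Appendix II]{ANV}. So a nonnegative critical point of $\Act_k$ has the form $u=(\varphi_{k,t_1},\varphi_{k,t_2})$. By \eqref{action},
\begin{equation}\label{gap}
\Act_k(u)=d_\R(k)-\frac{\sigma C_p}{2}k^{2q+1}\int_{-t_1}^{t_2}(1-\xi^2)^q\,d\xi .
\end{equation}
For $k>k_*$, $\Phi_k$ is a critical point with $t_1+t_2>0$ (Lemma \ref{lem:curve}). Hence
\begin{equation}\label{below}
d(k)<d_\R(k)\quad\text{for }k>k_*,
\end{equation}
and a minimizer exists for these $k$. By \eqref{gap}, every nonnegative minimizer satisfies $t_1+t_2\ge0$. This inequality is strict if $\lambda\ge0$, because then $k>k_0=k_*$.

\medskip\noindent\emph{Third step: if $u$ is a minimizer, then $k>k_*$ and $u\in\OO_k$.}

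Suppose first that $u\ge0$. For type II, exchanging the components increases $Q$ by $(a-b)(z_1^2-z_2^2)$. Thus $z_1\ge z_2$, possibly after a reflection if $a=b$. For type I this holds by definition. In particular $z_1>0$. Put $r=z_2/z_1\in[0,1]$, $s_1=kt_1$ and $s=kt_2$. By \eqref{trace} and \eqref{bc},
\begin{equation}\label{sys}
k^2-s^2=r^{p-1}(k^2-s_1^2),\qquad
\begin{cases}r=\tau,\ \ s_1+\tau^2s=\nu&\text{(type I)},\\ r(s-b)=c,\ \ s_1=a+cr&\text{(type II)}.\end{cases}
\end{equation}
If $c=0$, then $r=0$. Indeed, in that case $Q_k(u)\ge J(\|u_1\|_{p+1}^2+\|u_2\|_{p+1}^2)$, which exceeds $J\|u\|_{p+1}^2$ unless $u_2=0$.

If $r<1$, then $s^2-s_1^2=(1-r^{p-1})(k^2-s_1^2)>0$. Together with $s+s_1\ge0$ this gives $s>|s_1|$. By Lemma \ref{lem:curve}, $s>k_*$ and $k=K(s)>k_\sharp$, so $u=\Phi_k$.

If $r=1$, then $s^2=s_1^2$. Moreover $s+s_1$ equals $\nu$ or $a+b+2c$, so $0\le s+s_1\le2\lambda$. Hence $\lambda\ge0$, and the second step gives $s+s_1>0$. Therefore $s=s_1$. For type I this means $s=\lambda$ and $u=\Phi_k$. For type II it means $a=b$ and $s=a+c=\lambda>0$, and we must show that $k\le k_\sharp$.

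Write $u=(\phi,\phi)$ with $\phi=\varphi_{k,\lambda/k}$, and let $\psi=(\phi',-\phi')$. Since $|\phi'|\le k\phi$, the nonnegative function $h\mapsto Q_k(u+h\psi)-J\|u+h\psi\|_{p+1}^2$ is smooth near $h=0$, where it vanishes. We compute its second derivative using $\int u^p\psi=0$ and $J=\|u\|_{p+1}^{p-1}$, and integrate by parts:
\[
0\le Q_k(\psi)-p\int u^{p-1}\psi^2=-2\phi'(0)\phi''(0)-2(a-c)\phi'(0)^2 .
\]
Here $\phi'(0)=-\lambda z_1$, $\phi''(0)=(\lambda^2-\sigma(k^2-\lambda^2))z_1$ and $a-c=\lambda-2c$. So the right-hand side equals $2\sigma\lambda z_1^2(k_\sharp^2-k^2)$. Hence $k\le k_\sharp$ and $u=\Phi_k$.

For a general minimizer $u$ we have $Q(|u|)\le Q(u)$. So $|u|$ is a minimizer too, and equality holds. Each $|u_j|$ is positive or identically zero, and $\|u_j'\|_2=\||u_j|'\|_2$ forces $u_j$ to have constant phase. If both components are nonzero, then $\tau>0$ or $c>0$. The two phases then agree, because $z_2=\tau z_1$ or $\operatorname{Re}(z_1\bar z_2)=|z_1z_2|$ respectively. This proves a).

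\medskip\noindent\emph{Fourth step: $f_\mu(k)=d(k)-\mu k^2/2$ for $k>k_0$.}

For $k_0<k\le k_*$ there is no minimizer, so $d(k)=d_\R(k)$ by the first step. For $k>k_*$ we have $d(k)=\Act_k(\Phi_k)$. Differentiating the action along the smooth curves of critical points $\varphi_k$ and $\Phi_k$ gives $d'(k)=km(k)$ for $k\ne k_*,k_\sharp$. By \eqref{action} and Lemma \ref{lem:curve}\,c), $d$ is continuous and $d(k_0+)=0$. The claim follows.

\medskip\noindent\emph{Fifth step: proof of b), following \cite{DST2}.}

For $v\in\NN_k$ the function $h\mapsto\Act_k(hv)$, $h>0$, has a strict maximum at $h=1$. Choosing $h=\sqrt\mu/\|v\|_2$ gives
\begin{equation}\label{dual}
I(\mu)\le\E(hv)\le\Act_k(v)-\mu k^2/2 .
\end{equation}
Thus $I(\mu)\le\inf f_\mu$. Conversely, let $\|u\|_2^2=\mu$ and define $\omega\in\R$ by $Q(u)+\omega\mu=\|u\|_{p+1}^{p+1}$. Then
\[
\E(u)=\frac{p-1}{2(p+1)}\|u\|_{p+1}^{p+1}-\frac{\omega\mu}2 .
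\]
If $\omega\le k_0^2$, then $\E(u)>f_\mu(k_0)$. If $\omega=k^2$ with $k>k_0$, then $u\in\NN_k$ and $\E(u)\ge f_\mu(k)$, with equality only if $k>k_*$ and $u\in\OO_k$. Hence $I(\mu)=\inf f_\mu$, and every ground state lies in some $\OO_k$ with $k\in\KK(\mu)$, $k>k_*$.

Finally, for such a $k$ and $v\in\OO_k$, both inequalities in \eqref{dual} are equalities. So $h=1$ and $v\in\M(\mu)$. \qed

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We have $f_\mu'(k)=k(m(k)-\mu)$. By Proposition \ref{prop:sub}\,a), $m$ is continuous and positive, with $m(k_0+)=0$ and $m(\infty)=\infty$. This gives the following properties.
\begin{itemize}
\item[(K1)] $\KK(\mu)$ is a nonempty subset of $(k_0,\infty)$ on which $m=\mu$. Its elements tend to $k_0$ as $\mu\to0$, and to $\infty$ as $\mu\to\infty$.
\item[(K2)] If $\mu_n\to\mu>0$ and $k_n\in\KK(\mu_n)$, then $k_n$ is bounded and its limit points lie in $\KK(\mu)$.
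\item[(K3)] If $\mu<\mu'$, $k\in\KK(\mu)$ and $k'\in\KK(\mu')$, then $k<k'$.
\end{itemize}
For (K3), add the inequalities $f_\mu(k)\le f_\mu(k')$ and $f_{\mu'}(k')\le f_{\mu'}(k)$ to get $k\le k'$, and note that $m(k)\ne m(k')$.

\medskip
We prove a). If $\lambda\ge0$, then $k_*=k_0$, and existence follows from (K1) and Theorem \ref{thm:id}\,b).

Let $\lambda<0$. By (K1) and (K2), $\mu_*$ is well defined. By (K3), $\KK(\mu)\subset(0,k_*)$ for $\mu<\mu_*$, and there is no ground state. For $\mu>\mu_*$ we have $\KK(\mu)\subset(k_*,\infty)$, and ground states exist. By (K2), $\KK(\mu_*)$ contains points $k'\le k_*\le k''$.

If $p\le3$, then $m$ is strictly increasing by Proposition \ref{prop:sub}\,b). So $\KK(\mu_*)=\{k_*\}$, $\mu_*=m(k_*)$, and $\M(\mu_*)$ is empty.

If $p>3$, then $k_*\notin\KK(\mu_*)$. Otherwise $\mu_*=m(k_*)$, and $f_{\mu_*}$ would be strictly decreasing just to the right of $k_*$, by Proposition \ref{prop:sub}\,c). Hence $k'<k_*<k''$. So $\OO_{k''}\subset\M(\mu_*)$ and $\mu_*=m(k')<m(k_*)$.

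\medskip
Next we prove b). Minimizing sequences are bounded, by the Gagliardo--Nirenberg inequalities and $p<5$. If $I(\mu)<I_\R(\mu)$, then by \eqref{glue} no subsequence tends weakly to zero, and Theorem \ref{thm:abs} gives precompactness. If $I(\mu)=I_\R(\mu)$, truncated solitons escaping to infinity form a minimizing sequence that is not precompact. It remains to show that $I(\mu)=I_\R(\mu)$ exactly when $\mu\le\mu_*$.

Let $\varphi_\ell$ be the soliton of mass $\mu$. Since $\|\varphi_k\|_2$ increases with $k$,
\[
I_\R(\mu)=d_\R(\ell)-\mu\ell^2/2=\min_{k>0}\big(d_\R(k)-\mu k^2/2\big).
\]
If $\mu\le\mu_*$, some $k\le k_*$ belongs to $\KK(\mu)$, and $I(\mu)=d_\R(k)-\mu k^2/2\ge I_\R(\mu)$. Conversely, let $I(\mu)=I_\R(\mu)$. Then $-\mu\ell^2/2<I(\mu)\le f_\mu(k_0)$, so $\ell>k_0$. From $I(\mu)\le f_\mu(\ell)\le I_\R(\mu)$ we get $\ell\in\KK(\mu)$ and $d(\ell)=d_\R(\ell)$. By \eqref{below}, $\ell\le k_*$. Hence $\lambda<0$ and $\mu\le\mu_*$.

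\medskip
Finally we prove c). By Proposition \ref{prop:sub}\,d), $\KK(\mu)$ is finite, so $\M(\mu)$ is a finite union of circles. Let $\Sigma=\{e^{i\gamma}\Phi\}$ be one of them. Take $\varepsilon>0$ smaller than $\|\Phi\|_\HH$ and than the distance from $\Sigma$ to the other circles.

Suppose that there are solutions $v_n$ with $v_n(0)\to\Phi$ that leave the $\varepsilon$-neighbourhood of $\Sigma$. By continuity in time and the conservation laws, we find $w_n\in\HH$ with
\[
\operatorname{dist}(w_n,\Sigma)=\varepsilon,\qquad\|w_n\|_2^2\to\mu,\qquad\E(w_n)\to I(\mu).
\]
Along a subsequence $w_n\rightharpoonup w$ with $\operatorname{dist}(w,\Sigma)\le\varepsilon$, so $w\ne0$. Theorem \ref{thm:abs}, applied to $\sqrt\mu\,w_n/\|w_n\|_2$, shows that $w_n\to w\in\M(\mu)$. Then $\operatorname{dist}(w,\Sigma)=\varepsilon$, against the choice of $\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:un}}

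We start with a). If $m$ is strictly increasing, each $\KK(\mu)$ is a single point. By Proposition \ref{prop:sub}\,b), the only case left is $p>3$ and $\lambda<0$, with $H$ of type I or $c=0$. By Proposition \ref{prop:sub}\,c), $m$ is then strictly decreasing on some interval $(k_*,\bar k)$ and strictly increasing on $[\bar k,\infty)$. A critical point of $f_\mu$ in the first interval is a strict local maximum, and the second interval contains at most one critical point. So $\KK(\mu)$ has at most one element larger than $k_*$.

For b), let $k<k'$ be consecutive points of some $\KK(\mu)$. Since $m(k)=m(k')$, the interval $(k,k')$ contains one of the at most $N$ division points of Proposition \ref{prop:sub}\,d). By (K3), all the intervals obtained in this way are pairwise disjoint. This gives the bound.

For c), note that $c>0$, since $c=0$ would give $\lambda=a$. The range $(k_*,\infty)$ of the parameter $s$ does not depend on $p$. By \eqref{curve} and \eqref{mass}, $m(K(s))$ is continuous in $p$ for each fixed $s$. At $p=5$, Proposition \ref{prop:crit} shows that $m(K(s))$ exceeds $\mu_c$ for large $s$ and tends to $\mu_c$. So there are $s'<s''$ with
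\[
m(K(s'))>m(K(s'')),
\]
and this inequality persists for $p\in(p_0,5)$, for some $p_0<5$. For such $p$ the function $m$ is not increasing.

Suppose there were no exceptional mass. Since $k_*=k_0$, every $\KK(\mu)$ would be a single point $k(\mu)$. By (K1)--(K3), the map $\mu\mapsto k(\mu)$ would be an increasing homeomorphism from $(0,\infty)$ onto $(k_0,\infty)$ with inverse $m$. This is a contradiction. \qed

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We combine Theorem \ref{thm:id}\,b), the identity $f_\mu'=k(m-\mu)$ and Proposition \ref{prop:crit}. If $\mu>\mu_c$, then $f_\mu(k)\to-\infty$, which proves a).

Let $\lambda\le0$ and $\mu\le\mu_c$. If $\mu=\mu_c$ and we are in case (iii), then $f_\mu$ is constant and every $k>0$ is a minimum point. Otherwise $f_\mu$ is strictly increasing, and there is no ground state.

Let $\lambda>0$. For $\mu<\mu_c$, the derivative $f_\mu'$ changes sign exactly once, from negative to positive. So $\KK(\mu)$ is a single point larger than $k_*$. For $\mu=\mu_c$, the function $f_\mu$ is strictly decreasing on $(k_0,k_c)$. If $k_c=\infty$ it has no minimum. Otherwise, beyond $k_c$ it is strictly increasing in case (i) and constant in case (ii). This proves b) and c).

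The stability proof of Section \ref{sec:ex} uses only Theorem \ref{thm:abs} and the finiteness of $\KK(\mu)$. It therefore applies in cases b) and c)(i). \qed

\section{Appendix I: Normal Forms of Point Interactions}

The quadratic form of any point interaction can be written as
\[
Q(u)=\|u'\|_2^2-B(z_1,z_2),\qquad\HH=\{u\in H^1(\R^+)^2:\ (z_1,z_2)\in V\},
\]
where $V$ is a subspace of $\C^2$ and $B$ is a Hermitian form on $V$. See \cite[Section 1.4]{BK}, or the list in \cite[Appendix I]{ANV}. The maps $(u_1,u_2)\mapsto(u_2,u_1)$ and $(u_1,u_2)\mapsto(u_1,e^{i\vartheta}u_2)$ preserve $\|u'\|_2$ and all Lebesgue norms, and commute with the nonlinearity. They can therefore be used to normalize $V$ and $B$.

If $V=\{0\}$ we have the Dirichlet condition. If $\dim V=1$, we can arrange that $V$ is spanned by $(1,\tau)$ with $0\le\tau\le1$, which is type I. If $V=\C^2$, we can order the diagonal entries of $B$ and make the off-diagonal entry nonnegative, which is type II.

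For example, the $\delta$ potential has $\tau=1$ and the dipole has $\nu=0$. The $\delta'$ interaction, $B=\gamma|z_1-z_2|^2$, has $a=b=\gamma$ and $c=|\gamma|$. The separating interactions are the Dirichlet condition and those with $\tau=0$ or $c=0$.

Integration by parts gives the boundary conditions satisfied by critical points of the action:
\begin{equation}\label{bc}
\begin{aligned}
&z_2=\tau z_1,\qquad -u_1'(0)-\tau u_2'(0)=\nu z_1&&\text{(type I)},\\
&-u_1'(0)=az_1+cz_2,\qquad -u_2'(0)=cz_1+bz_2&&\text{(type II)}.
\end{aligned}
\end{equation}

\section{Appendix II: The Curve of Stationary States and its Mass}

\subsection{Construction of the curve}
From the formula for the soliton,
\begin{equation}\label{trace}
\varphi_{k,t}(0)^{p-1}=(\sigma+1)k^2(1-t^2),\qquad\varphi_{k,t}'(0)=-kt\,\varphi_{k,t}(0).
\end{equation}
Let $C_p=q(\sigma+1)^q$. For $u=(\varphi_{k,t_1},\varphi_{k,t_2})$, the substitution $\xi=\tanh(\sigma k(x+x_0))$ gives
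\begin{equation}\label{mass}
\|u\|_2^2=C_pk^{2q-1}F,\qquad F=\sum_{j=1}^2\int_{t_j}^1(1-\xi^2)^{q-1}d\xi .
\end{equation}
If $u$ is a critical point of $\Act_k$, it also gives
\begin{equation}\label{action}
\Act_k(u)=\frac{p-1}{2(p+1)}\|u\|_{p+1}^{p+1}=\frac{\sigma C_p}2k^{2q+1}\sum_{j=1}^2\int_{t_j}^1(1-\xi^2)^{q}d\xi .
\end{equation}
The values for the whole soliton are obtained by taking $t_1+t_2=0$.

For type II with $c=0$, the numbers $\lambda,k_*,k_\sharp$ and formulas \eqref{curve}--\eqref{Phi} coincide with those of type I with $\tau=0$, $\nu=a$. In this appendix we count that case as type I, so that type II means $c>0$. Unless stated otherwise, primes denote derivatives in $s$. We write
\[
R=r^2,\qquad\rho=r^{2\sigma},\qquad A=\frac{s+s_1}2,\qquad D=\frac{s-s_1}2,\qquad Z=K^2-s_1^2 .
\]
For both types,
\begin{equation}\label{basic}
s_1'=-R,\qquad Z=\frac{s^2-s_1^2}{1-\rho},\qquad K^2-s^2=\rho Z .
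\end{equation}
For type II we also set $r=e^{-y}$. Then $y$ increases with $s$, and
\[
A=c\cosh y+\alpha,\qquad D=c\sinh y-\beta .
\]

\begin{lem}\label{lem:curve}
Let $p>1$. In a) and b) exclude the case $\tau=1$.
\begin{itemize}
\item[a)] Let $s\in\R$, and let $r,s_1$ be given by \eqref{curve}. Then $0\le r<1$ and $s>|s_1|$ hold if and only if $s>k_*$.
\item[b)] On $(k_*,\infty)$ one has $K'>A'>0$, and the range of $K$ is $(k_\sharp,\infty)$. If $\lambda<0$, then $K$ is smooth up to $s=k_*$ and $A'(k_*)>0$.
\item[c)] For $k>k_*$, $\Phi_k$ is a critical point of $\Act_k$ with $t_1+t_2>0$. The pair $(t_1,t_2)$ is continuous in $k$, and smooth for $k\neq k_\sharp$. As $k\downarrow k_*$ it tends to $(1,1)$ if $\lambda>0$, and to $(-1,1)$ if $\lambda<0$.
\end{itemize}
\end{lem}

\begin{proof}
a) The condition $0\le r<1$ always holds for type I, and means $s>b+c$ for type II. In this range $A'=(1-R)/2$ and $D'=(1+R)/2$ are positive. For type II we have $\lambda\ge b+c$, with equality exactly when $a=b$. At $s=\lambda$ one has $D=0$ and $A=\lambda$. So, if $\lambda\ge0$, both $A$ and $D$ are positive exactly for $s>\lambda$. If $\lambda<0$, both are positive exactly beyond the zero of $A$ in $(\lambda,\infty)$. This zero solves $\nu+(1-\tau^2)s=0$ for type I, and is the larger root of $(s+a)(s-b)+c^2=0$ for type II. In both cases it equals $k_*$.

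b) With $\Gamma=(1+\rho)/(1-\rho)\ge1$ we have
\[
K^2=A^2+D^2+2AD\Gamma\le(A+D\Gamma)^2 .
\]
The product $D\Gamma$ is increasing. This is clear for type I. For type II,
\[
D\Gamma=c\,\frac{\sinh y}{y}\,\frac{y}{\tanh\sigma y}-\beta\coth\sigma y,
\]
where both fractions increase and $\coth\sigma y$ decreases. Therefore
\[
KK'=A'(A+D\Gamma)+DD'+A(D\Gamma)'>A'K .
\]
Also $K\ge s$, so $K\to\infty$.

At $s=k_*$ we have $s_1^2=s^2$. If $r<1$ there, then $K\to k_*=k_\sharp$, and $K$ is smooth up to $k_*$ when $k_*>0$. The only other possibility is $k_*=b+c$, that is, type II with $a=b$ and $\lambda\ge0$. Then $y\to0$, $A\to\lambda$, $D\to0$ and $D\Gamma\to c/\sigma$. Hence $K^2\to\lambda^2+2c\lambda/\sigma=k_\sharp^2$.

c) For $k>k_\sharp$, a) and \eqref{basic} give $|t_1|<t_2\le1$. By \eqref{trace}, $z_2=rz_1$, and \eqref{bc} reduces to \eqref{curve}. For $k_*<k\le k_\sharp$, \eqref{bc} holds because $\lambda=\nu/2$ or $\lambda=a+c=b+c$. The remaining claims follow from b), since as $s\downarrow k_*$ one has $s_1\to k_*$ if $\lambda\ge0$, and $s_1\to-k_*$ if $\lambda<0$.
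\end{proof}

\subsection{The mass in the subcritical case}

\begin{lem}\label{lem:der}
Let $\eta=0$ for type I and $\eta=\sigma rZ/c$ for type II. For $k=K(s)>k_\sharp$ one has $\Delta:=s+R\rho s_1-\rho\eta>0$, and
\begin{equation}\label{der}
k\frac{dm}{dk}=(2q-1)m+C_pZ^{q-1}P,\qquad P=\frac{(s_1+Rs)(s+Rs_1)-\eta(\rho s_1+Rs)}{\Delta}.
\end{equation}
\end{lem}

\begin{proof}
If $r=0$, then $s=k$, $s_1$ is constant and $P=s_1$, and \eqref{der} is immediate from \eqref{mass}. Let $r>0$. We have $\rho'Z=-2\rho\eta$, since $r'=-r^2/c$ for type II. Differentiating $(1-\rho)K^2=s^2-\rho s_1^2$ gives $(1-\rho)KK'=\Delta$. So $\Delta>0$ and $K/K'=(s^2-\rho s_1^2)/\Delta$.

Now differentiate \eqref{mass}, using \eqref{basic} and $\rho^{q-1}=R/\rho$. We obtain the first identity in \eqref{der} with
\[
P=s_1+\frac R\rho s-\frac{K}{K'}\Big(\frac R\rho-R\Big).
\]
The stated expression for $P$ follows from the identity
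\[
\Big(s_1+\frac R\rho s\Big)(s+R\rho s_1)-\frac R\rho(1-\rho)(s^2-\rho s_1^2)=(s_1+Rs)(s+Rs_1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sub}
Let $1<p<5$.
\begin{itemize}
\item[a)] The function $m$ is continuous and positive on $(k_0,\infty)$, with $m(k_0+)=0$ and $m(\infty)=\infty$. It is strictly increasing on $(k_0,k_\sharp)$.
\item[b)] It is strictly increasing on $(k_0,\infty)$ if $p\le3$, or if $H$ is of type I with $\nu\ge0$, or if $H$ is of type II with $a\ge0$.
\item[c)] Let $p>3$ and $\lambda<0$. Then $m(k)<m(k_*)$ for all $k>k_*$ close to $k_*$. For type I there is $\bar k>k_*$ such that $m$ is strictly decreasing on $(k_*,\bar k]$ and strictly increasing on $[\bar k,\infty)$.
\item[d)] There is an absolute constant $N$ such that at most $N$ points divide $(k_0,\infty)$ into intervals on which $m$ is strictly monotone.
\end{itemize}
\end{prop}

\begin{proof}
Here $2q-1>0$. Part a) follows from \eqref{mass} and Lemma \ref{lem:curve}\,c). For the limit at infinity, note that $kt_1$ is bounded above, so $F$ stays away from zero. In the rest of the proof we need only consider $k=K(s)>k_\sharp$.

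\smallskip\noindent\emph{Proof of b) for $p\le3$.} Now $q\ge1$. With $s_2=s$, formula \eqref{mass} reads
\[
m=C_p\sum_{j=1}^2\int_0^{K-s_j}\big(v(2K-v)\big)^{q-1}dv,
\]
and the integrand is nondecreasing in $K$. We have $(K-s_1)'>0$, which settles the case $r=0$. If $r>0$, then $\rho^{q-1}\le1$ and Lemma \ref{lem:curve}\,b) give
\[
m'\ge C_pZ^{q-1}\big[(K-s_1)'+\rho^{q-1}(K-s)'\big]\ge2C_p(\rho Z)^{q-1}(K'-A')>0 .
\]

\smallskip\noindent\emph{Proof of b) for $3<p<5$.} By \eqref{der} it suffices to show that $P\ge0$. For type I, $P=\nu(s+Rs_1)/\Delta\ge0$.

For type II with $a\ge0$, put $\zeta=s_1/s<1$. Since $s_1-Rs=a-Rb\ge(1-R)a\ge0$, we have $\zeta\ge R$. From $a\ge b$ we get $s-s_1\le c(1-R)/r$, and so
\[
\eta\le\sigma\,\frac{1-R}{1-\rho}\,(s+s_1).
\]
It is therefore enough to prove that
\begin{equation}\label{key}
G(\zeta):=\frac{(\zeta+R)(1+R\zeta)}{(1+\zeta)(\rho\zeta+R)}\ge\sigma\,\frac{1-R}{1-\rho}\qquad\text{for }R\le\zeta\le1 .
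\end{equation}
For fixed $R$ and $\rho$,
\[
\frac{d}{d\zeta}\log G=\frac{R(1-\rho)}{(\zeta+R)(\rho\zeta+R)}-\frac{1-R}{(1+R\zeta)(1+\zeta)} .
\]
As $\sigma>1$ we have $\rho\le R$. Hence $1-\rho\ge1-R$ and $\rho\zeta+R\le R(1+\zeta)$. Also $\zeta+R\le1+R\zeta$. So $G$ is nondecreasing, and it suffices to check \eqref{key} at $\zeta=R$. There it reads
\[
\frac1\sigma\,\frac{1-\rho}{1+\rho}\ge\frac12\,\frac{1-R^2}{1+R^2},\qquad\text{that is,}\qquad\frac{\tanh\sigma y}{\sigma}\ge\frac{\tanh2y}2 .
\]
This holds because $\sigma\le2$ and $\tanh$ is concave on $\R^+$.

\smallskip\noindent\emph{Proof of c).} Now $q<1$. By \eqref{mass},
\[
m(k)=\|\varphi_k\|_{L^2(\R)}^2-C_pk^{2q-1}\int_{-t_1}^{t_2}(1-\xi^2)^{q-1}d\xi .
\]
Let $\varepsilon=s-k_*\downarrow0$. By Lemma \ref{lem:curve}, the first term is $m(k_*)+O(\varepsilon)$. The interval of integration has length $2A/k$, which is at least a positive multiple of $\varepsilon$. The integrand tends to infinity uniformly on it, because $-t_1\to1$. Hence $m(k)<m(k_*)$ for small $\varepsilon$.

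For type I with $\nu<0$, put
\[
\zeta=-s_1/s=R+|\nu|/s\in(R,1),\qquad T=-t_1,\qquad w=1-T^2 .
\]
Then $T^2=(1-\rho)\zeta^2/(1-\rho\zeta^2)$, so both $\zeta$ and $T$ are strictly decreasing in $k$. Formula \eqref{der} becomes
\[
\frac km\frac{dm}{dk}=2q-1-\frac{Tw^{q-1}}{F}\,h(\zeta),\qquad h(\zeta)=\frac{1+R^2-R(\zeta+1/\zeta)}{1-R\rho\zeta}.
\]
The function $h$ is positive and nondecreasing on $(R,1)$. From $1-t_2^2=\rho w$ we get $dF/dT=w^{q-1}(1-R\zeta)\le w^{q-1}$. Moreover $F>T$, and by concavity $w^{q-1}=(1/w)^{1-q}\le1+(1-q)T^2/w$. Thus
\[
T\frac{d}{dT}\log\frac{Tw^{q-1}}F\ge1+\frac{2(1-q)T^2}{w}-w^{q-1}>0 .
\]
So $\frac km\frac{dm}{dk}$ is strictly increasing in $k$. It takes negative values by the first part of c), and positive values since $m\to\infty$. This gives $\bar k$.

\smallskip\noindent\emph{Proof of d).} By b) and c), only type II remains. Let $\Psi=k^{2-2q}\,dm/dk$. By \eqref{der}, $\Psi=k^{1-2q}\big((2q-1)m+C_pZ^{q-1}P\big)$. Differentiating in $s$ and using \eqref{der} again, we find
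\[
\Psi'=C_pK^{1-2q}(Z^{q-1}P)'=C_pK^{1-2q}Z^{q-2}\big(ZP'+(q-1)PZ'\big).
\]
We have $s=b+c/r$, $s_1=a+cr$, $r'=-r^2/c$ and $\rho'=-2\sigma r\rho/c$. So the last bracket is a rational function of $r$ and $\rho$. After multiplication by fixed powers of the positive quantities $r$, $1-\rho$ and $\Delta$, it becomes a polynomial in $r,\rho$ whose degree is bounded independently of $a,b,c,p$. It is thus a real linear combination of at most $N_0$ powers $r^{i+2\sigma j}$, with $N_0$ absolute.

By Rolle's theorem and induction on the number of terms, such a combination either vanishes identically or has fewer than $N_0$ positive zeros. In the first case $\Psi$ is constant, and positive because $m\to\infty$. In the second case $\Psi$ has at most $N_0$ zeros. Adding the point $k_\sharp$, we obtain d) with $N=N_0+1$.
\end{proof}

\subsection{The mass in the critical case}

\begin{prop}\label{prop:crit}
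Let $p=5$, and let (i)--(iii) be the cases listed in Theorem \ref{thm:crit}. Then $m(k)\to\mu_c$ as $k\to\infty$. Moreover:
\begin{itemize}
\item[a)] If $\lambda\le0$, then $m>\mu_c$ everywhere, except in case (iii), where $m\equiv\mu_c$.
\item[b)] If $\lambda>0$, there is $k_c\in(k_0,\infty]$ such that $m$ increases strictly from $0$ to $\mu_c$ on $(k_0,k_c)$. One has $k_c<\infty$ exactly in cases (i) and (ii). In case (i), $m>\mu_c$ on $(k_c,\infty)$. In case (ii), $k_c=\sqrt2c$ and $m=\mu_c$ on $[k_c,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
For $k_0<k\le k_*$ we have $m=\sqrt3\pi/2>\mu_c$. For $k>k_*$ write $t_j=\cos\theta_j$ with $\theta_j\in[0,\pi)$. By \eqref{mass},
\[
m=\frac{\sqrt3}2\,\Theta,\qquad\Theta=\theta_1+\theta_2\in(0,\pi).
\]
If $\lambda>0$, then $m(k_0+)=0$ by Lemma \ref{lem:curve}\,c). For $k_*<k\le k_\sharp$, $\Theta=2\arccos(\lambda/k)$ is strictly increasing. This settles the case $\tau=1$.

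For $k>k_\sharp$ we have $\sin\theta_2=R\sin\theta_1$. The sum-to-product formulas give
\[
\frac AD=\cot\frac\Theta2\,\cot\frac{\theta_1-\theta_2}2,\qquad\frac{1-R}{1+R}=\cot\frac\Theta2\,\tan\frac{\theta_1-\theta_2}2 .
\]
Hence $m$ is a strictly decreasing function of
\[
Y:=\cot^2\frac\Theta2=\frac AD\,\frac{1-R}{1+R}.
\]

For type I, $A/D=\big((1-R)s+\nu\big)/\big((1+R)s-\nu\big)$. Its derivative has the sign of $-\nu$, and $Y\to\cot^2(\pi/4+\arctan R)$ as $s\to\infty$. All the claims follow.

For type II,
\[
Y=\frac{c+\alpha/\cosh y}{c-\beta/\sinh y}\longrightarrow1\qquad(y\to\infty).
\]
So $m\to\mu_c$, and $\mu_c-m$ has the sign of $g(y)=\alpha\tanh y+\beta$. Where $g>0$ we have $Y>1$, and
\[
\Big(c-\frac\beta{\sinh y}\Big)\frac{dY}{dy}=-\frac{\cosh y}{\sinh^2y}\big(\alpha\tanh^3y+\beta Y\big)\le-\frac{g(y)}{\cosh y}<0 .
\]
Thus $m$ is strictly increasing where $g>0$.

If $a\ge0$, then $\lambda>0$, and $g=a\tanh y+\beta(1-\tanh y)$ is positive unless $a=b=0$. In the latter case $g\equiv0$ and $k_\sharp=\sqrt2c$, which is case (ii).

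If $a<0$, then $g$ is strictly decreasing with limit $a<0$. For $\lambda>0$ this gives the claim in case (i). For $\lambda\le0$, let $y_0\ge0$ solve $c\sinh y_0=\beta$. Then $y>y_0$ along the curve, and $g(y)<g(y_0)=\lambda\tanh y_0\le0$. Hence $m>\mu_c$.
\end{proof}

\end{document}
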